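\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal P}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Skew-gentle algebras without matrix problems]{The orbifold model for derived categories of skew-gentle algebras, without matrix problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Labardini-Fragoso, Schroll and Valdivieso described the indecomposable objects of the bounded derived category of a skew-gentle algebra by graded curves on an orbifold. Their proof, like the later ones, rests on the solution of a tame matrix problem. We give a short proof by linear algebra that assumes no classification theorem, not even for gentle algebras. One lifting argument covers strings and bands, symmetric or not, as well as the infinite strings.
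\end{abstract}

\maketitle

\section{Introduction}

The derived category of a gentle algebra can be read off a surface: its indecomposable objects are graded curves with local systems \cite{HKK17,OPS18}. Skew-gentle algebras \cite{GdP99} are obtained by allowing idempotent loops in the quiver, and each such loop contributes an orbifold point of order two. Labardini-Fragoso, Schroll and Valdivieso showed that graded curves on the resulting orbifold again describe the indecomposable objects \cite[Theorems A and 6.7]{LSV}.

The proof in \cite{LSV} translates curves into homotopy strings and bands. It then applies the classification of Bekkert, Marcos and Merklen \cite{BMM03}, which is obtained by reduction to a matrix problem of the kind solved by Bondarenko \cite{Bon91}; see also \cite{BD17}. Amiot \cite{Ami21} gave a second proof by passing to a double cover. It uses skew-group algebras and the gentle case \cite{OPS18}, which in turn depends on a matrix problem \cite{BM03}. Qiu, Zhang and Zhou \cite{QZZ22} treated perfect complexes over graded skew-gentle algebras by means of Deng's classification of representations of bushes \cite{Den00}.

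In this paper we prove directly both the translation and the classification behind it.

\bigskip
\noindent\textbf{Theorem A} (Theorem~\ref{thm:main}). {\it Let $A$ be a skew-gentle algebra with orbifold $O$.
\begin{enumerate}
\item The graded homotopy strings of $A$ are in bijection with the graded arcs in $O$. Each end of an arc is a marked point or spirals anticlockwise into a puncture.
\item The graded homotopy bands of $A$ are in bijection with the graded primitive closed curves in $O$. A closed curve has a grading exactly when its winding number is zero.
\item The indecomposable objects of $D^b(A)$ are classified by a graded curve as in $(1)$ or $(2)$ together with a finite dimensional indecomposable representation of its symmetry group. This group is $1$ or $\ZZ/2$ for an arc, and $\ZZ$ or $\ZZ/2*\ZZ/2$ for a closed curve.
\end{enumerate}}
\bigskip

Parts (1) and (2) follow from the normal form of words (Section~\ref{sec:curves}). A reader who is willing to quote \cite{BMM03}, as is done in \cite{LSV}, can stop there. For part (3) we view a projective module as a filtered vector space with an involution $\iota$. A local system $L$ on the graded curves gives a complex $P(L)$, and a minimal complex $V$ gives a local system $\Phi(V)$. We show that these constructions are inverse on isomorphism classes. The one substantial step is Lemma~\ref{lem:lift}: the failure of a lift to commute with $\iota$ is pushed along the curve until it disappears. This step is the same for all types of curve and does not distinguish special from ordinary vertices. It replaces the matrix reductions, the double cover, and any separate lifting argument for bands or symmetric curves.

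Several ingredients are due to others. The triangular description of $A$ in Lemma~\ref{lem:proj} is that of Burban and Drozd \cite{BD17}, and the orbifold fundamental groupoid is used for this problem in \cite{Ami21}. The construction of $\Phi$ is an instance of the functorial filtration method of Gelfand--Ponomarev \cite{GP68} and Ringel \cite{Rin75}. Its closest precedents are the work of Bennett-Tennenhaus on complexes over gentle algebras \cite{BT16} and the work on clannish algebras in \cite{CB89,BTCB22}, where idempotent loops are also replaced by invertible ones. We do not need the splitting lemmas for linear relations or the orientations of special letters used in this method. Pushing an error along a curve is a linear analogue of the arrow sliding of Hanselman, Rasmussen and Watson \cite{HRW16}. The results of \cite{LSV} on Koszul duality are not used or discussed here.

\section{Preliminaries}

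In this section we encode a skew-gentle algebra by an ordered set with an involution and recall its orbifold. As in \cite{LSV}, the field $K$ is algebraically closed of characteristic different from $2$. Paths are composed from left to right and modules are finite dimensional left modules.

\subsection{Skew-gentle algebras and their sides}

Let $Q$ be a finite quiver and $I$ a set of paths of length two. The pair $(Q,I)$ is \emph{gentle} if $KQ/\langle I\rangle$ is finite dimensional, at most two arrows start and at most two end at each vertex, and each arrow has, on either side, at most one extension to a path of length two in $I$ and at most one to a path of length two not in $I$.

\begin{defn}
Let $Sp\subseteq Q_0$ be a set of \emph{special} vertices, and let $Q^{sp}$ be $Q$ with a loop $\varepsilon_i$ added at each $i\in Sp$. If $(Q^{sp},I\cup\{\varepsilon_i^2\})$ is gentle, then
\[
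A=KQ^{sp}/\langle I,\ \varepsilon_i^2-\varepsilon_i\ (i\in Sp)\rangle
\]
and the algebras Morita equivalent to it are called \emph{skew-gentle}.
\end{defn}

We fix such an $A$. At most one arrow of $Q$ ends at a special vertex and at most one starts there, and if both exist their product is in $I$. Let $J\subseteq I$ consist of the relations whose middle vertex is not special. A \emph{thread} is a maximal nontrivial path of $Q$ with no subpath in $J$. The paths with no subpath in $J$ have bounded length, because inserting the loops $\varepsilon_i$ makes them nonzero paths for the gentle pair above. By the gentle conditions, each arrow occurs exactly once among the threads, and the threads visit a non-special vertex at most twice and a special vertex at most once. We add trivial threads until these numbers are exactly two and one.

A \emph{side} is a visit of a thread to a vertex, and $E$ denotes the set of sides. Write $h>h'$ if $h$ and $h'$ belong to the same thread and $h$ comes earlier. The \emph{successor} of $h$ is the least side greater than $h$, if there is one. Let $\iota$ be the involution of $E$ whose orbits are the sets of visits to a vertex. Its fixed points are the \emph{special sides}. If an arrow $\alpha$ arrives at the side $h$ and an arrow $\beta$ leaves from the side $h'$, then
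\begin{equation}\label{eq:rel}
\alpha\beta\in I\iff h'=\iota h.
\end{equation}

\subsection{The orbifold of a skew-gentle algebra}

For each thread, with sides $h_1<\dots<h_r$, take an oriented polygon whose edges in clockwise order are $h_1,\dots,h_r$ and one boundary edge carrying a marked point. Glue each $h$ to $\iota h$ so as to obtain an oriented surface $S$. A special side is thereby folded in half, and its midpoint is an \emph{orbifold point}. The sides form a graph $G^*$ in $S$, and the corners that become interior points of $S$ are the \emph{punctures}. With $M$ the set of marked points and $\mathcal O$ the set of orbifold points, put $O=(S,M,\mathcal O,G^*)$.

This is the dissected orbifold of \cite{LSV}, with unmarked boundary components drawn as punctures. Indeed, join each marked point to the midpoints of the sides of its polygon. The resulting graph has a vertex for each thread and each special vertex, and an edge for each vertex of $Q$, the edges at a thread being ordered along it. It is the generalised ribbon graph of \cite[Section 3]{LSV} in its ribbon surface, and $G^*$ is its dual.

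\section{Graded curves, homotopy strings and homotopy bands}\label{sec:curves}

In this section we show that curves on the one hand, and homotopy strings and bands on the other, are described by the same reduced words.

\subsection{Curves and words}

Curves are drawn in the complement of the vertices of $G^*$, so they avoid punctures and orbifold points. The relation of \emph{$O$-homotopy} is generated by homotopy in this complement and by reversing a small loop around an orbifold point. We fix an anticlockwise spiral into each puncture.

\begin{defn}
An \emph{arc} is a curve each of whose ends is a marked point or eventually follows one of the spirals, up to reparametrisation and $O$-homotopy of compact pieces relative to their endpoints. A \emph{closed curve} is taken up to free $O$-homotopy, and is \emph{primitive} if it is not a proper power. We discard contractible curves, arcs that contract into a puncture, and the loops around a single orbifold point. Curves are unoriented unless stated otherwise.
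\end{defn}

A \emph{word} is a sequence $(h_k)$ of sides, indexed by an interval of $\ZZ$, such that $h_k$ and $\iota h_{k+1}$ always lie in the same polygon. Its \emph{inverse} is $(\iota h_{-k})$. It is \emph{reduced} if it is nonempty and $h_{k+1}\ne\iota h_k$ for all $k$. A cyclic word is reduced if its periodic repetition is.

An oriented curve transverse to $G^*$ has a word: at its $k$th crossing it leaves a polygon through $\iota h_k$ and enters one through $h_k$. It turns anticlockwise around a single corner between two crossings exactly when $\iota h_{k+1}$ is the successor of $h_k$. If this happens for all large $k$, we call that end of the word a \emph{spiral}; the corner is then necessarily a puncture. For the other end we apply the same definition to the inverse word.

\begin{lem}\label{lem:words}
Oriented arcs correspond bijectively to reduced words whose infinite ends are spirals, up to shift of indices. Oriented closed curves correspond bijectively to reduced cyclic words, and the primitive ones to the words that are not proper powers.
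\end{lem}

\begin{proof}
The complement of the vertices of $G^*$ consists of discs glued along disjoint intervals. It therefore deformation retracts onto a graph with vertex set $M$ and one edge across each edge of $G^*$. For a special side this edge is a loop around the orbifold point, which $O$-homotopy identifies with its inverse. Hence $O$-homotopy classes are words modulo insertion and deletion of subwords $h,\iota h$.

Deletions shorten a word, disjoint deletions commute, and the two overlapping deletions in $h,\iota h,h$ have the same result. By the usual diamond argument, each class of finite or cyclic words contains exactly one word that allows no deletion. A nonempty cyclic word of this kind is reduced unless it is a single special side, a discarded case. Powers of reduced cyclic words are reduced, which gives the assertion on primitive curves.

An $O$-homotopy of an infinite arc changes only a finite subword, so uniqueness follows from the finite case. Since spirals are reduced, the deletions stop unless two spirals cancel each other entirely, and then the arc contracts into a puncture.
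\end{proof}

\begin{defn}
A \emph{grading} of a reduced word, or of the corresponding curve, is a sequence of integers $f=(f_k)$ with $f_{k+1}=f_k+1$ if $\iota h_{k+1}<h_k$ and $f_{k+1}=f_k-1$ otherwise. For a closed curve the indices are read cyclically.
\end{defn}

Thus $f$ increases when the curve passes through a polygon with the marked point on its left, as in \cite{LSV}. A closed curve has a grading if and only if the sum of these steps $\pm1$, its \emph{winding number}, is zero. A loop around an orbifold point has only one crossing, so no graded curve was lost by discarding it.

We represent a graded primitive closed curve by the periodic repetition of its graded word. Every periodic graded reduced word arises in this way from exactly one curve. The \emph{symmetry group} $\Gamma$ of a graded reduced word consists of the translations and reflections of its index interval that preserve it, where a reflection also applies $\iota$ to each side. It is $1$ or $\ZZ/2$ if the graded word is not periodic, as is the case for arcs. Otherwise it is $\ZZ$ or $\ZZ/2*\ZZ/2$.

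\subsection{Homotopy strings and bands}

We recall the notions of \cite{BMM03} as used in \cite{LSV}. A \emph{direct homotopy letter} is a nontrivial path of $Q$ with no subpath in $J$, and an \emph{inverse homotopy letter} is the formal inverse of one. A \emph{homotopy string} is a trivial path or a sequence of composable homotopy letters satisfying the following conditions wherever two letters meet at a non-special vertex:
\begin{itemize}
\item if they have the same direction, the two adjacent arrows form a relation in $J$;
\item if they have opposite directions, the two adjacent arrows are distinct.
\end{itemize}
An infinite homotopy string, read towards an infinite end, must eventually consist of inverse letters of length one. A \emph{homotopy band} is a nontrivial closed homotopy string with as many direct as inverse letters, which is not a proper power and whose powers are homotopy strings. A \emph{grading} assigns integers to the successive endpoints of the letters, rising by one along a direct letter and falling by one along an inverse letter; a trivial path receives one integer. Graded strings and bands are taken up to inversion and shift of indices.

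\begin{prop}\label{prop:dict}
Graded arcs are in bijection with graded homotopy strings, and graded primitive closed curves with graded homotopy bands.
\end{prop}

\begin{proof}
A homotopy letter runs along a thread, so it is the same as an ordered pair of distinct sides of one polygon. Suppose that one letter ends at the side $h$ and the next starts at the side $h'$ of the same vertex. At a non-special vertex each of the two conditions says $h'\neq h$, that is, $h'=\iota h$. At a special vertex $h'=\iota h$ holds automatically. So we obtain the bijections from Lemma~\ref{lem:words} by sending a reduced word to the sequence of letters from $h_k$ to $\iota h_{k+1}$, and a word with one side to the trivial path at its vertex. The rules for gradings agree, and spirals correspond to tails of inverse letters of length one.
\end{proof}

\begin{rem}
Our spirals are anticlockwise, as in \cite[Theorem 6.7]{LSV}; Definitions 5.2 and 6.3 of the arXiv version of that paper use the opposite direction. Proposition~\ref{prop:dict} holds with either choice. Lemma~\ref{lem:bounded} shows that ours is the one for differentials of degree $+1$.
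\end{rem}

\section{Indecomposable objects in the derived category}

In this section we attach complexes to graded curves and prove that they are exactly the indecomposable objects of $D^b(A)$.

\subsection{Projective modules}

Let $\cP$ be the following category. An object is a finite dimensional vector space $V=\bigoplus_{h\in E}V_h$ with a linear involution $\iota$ such that $\iota V_h=V_{\iota h}$. We write $z_h$ for the components of $z\in V$, and $V_{\le h}=\bigoplus_{h'\le h}V_{h'}$, and similarly $V_{<h}$. A morphism $V\to W$ is a linear map that sends each $V_{\le h}$ into $W_{\le h}$ and whose \emph{diagonal part}, formed by the components $V_h\to W_h$, commutes with $\iota$. A morphism with invertible diagonal part is an isomorphism.

For a vertex $i$ with side $h$, let $T_i$ be the object with basis $b_h,\iota b_h$, where $b_h$ lies in the component $h$. If $i$ is not special, put $b_{\iota h}=\iota b_h$. Let $T=\bigoplus_iT_i$ and, for $i\in Sp$, let $\delta_i=e_i-2\varepsilon_i$. The relation $\varepsilon_i^2=\varepsilon_i$ becomes $\delta_i^2=e_i$.

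\begin{lem}\label{lem:proj}
We have $A\cong\End(T)^{op}$, and $\Hom(T,-)\colon\cP\to\proj A$ is an equivalence. The radical morphisms are those with zero diagonal part.
\end{lem}

\begin{proof}
Send $e_i$ to the identity of $T_i$ and $\delta_i$ to $\iota$ on $T_i$. Send an arrow from the side $h$ to the side $h'$ to the map $b_h\mapsto\iota b_{\iota h'}$, $\iota b_h\mapsto0$. By \eqref{eq:rel} this defines a homomorphism $A\to\End(T)^{op}$.

The algebra $A$ is spanned by the $e_i$, the $\delta_i$, and the parts of threads from $h$ to $h'<h$, with $\delta$ inserted at every inner special vertex and optionally at each special end. These last elements give, once each, the maps that take one basis vector in a component $h$ to one in a component $h'<h$ and kill the others. So a spanning set of $A$ is mapped bijectively to a basis of $\End(T)$, and the homomorphism is bijective.

The maps with zero diagonal part form a nilpotent ideal. The quotient is a product of copies of $K$, one for each non-special $T_i$ and one for each eigenspace of $\iota$ in a special $T_i$. So this ideal is the radical, and these summands of $T$ give all the indecomposable projectives. Every object of $\cP$ is a direct sum of them.
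\end{proof}

A complex $(V,d)$ in $\cP$, possibly unbounded, is \emph{minimal} if $dV_{\le h}\subseteq V_{<h}$ for all $h$. We use the standard fact that each object of $D^b(A)$ has a minimal projective resolution, unique up to isomorphism of complexes. Hence we have to classify the indecomposable minimal complexes that are bounded above and have bounded cohomology.

\subsection{String and band complexes}

A \emph{site} is a pair $s=(h,n)\in E\times\ZZ$. We put $\iota s=(\iota h,n)$ and, for a complex $V$, we put $V_s=V^n_h$. A \emph{segment} $a$ from $s$ is a choice of a target in the polygon of $h$. It is
\begin{itemize}
\item \emph{inverse} if the target is a side $h'>h$, and then it ends at the site $(h',n-1)$;
\item \emph{terminal} if the target is the marked point;
\item \emph{direct} if the target is a side $h'<h$, and then it ends at the site $(h',n+1)$.
\end{itemize}
We order the segments from $s$ as in this list, and within each type by increasing $h'$. This is the clockwise order of the targets, starting from $h$. A non-terminal segment $a$ from $s$ to $t$ has a reverse $\bar a$ from $t$ to $s$.

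A \emph{ray} from $s$ is a sequence of segments, the first of them from $s$, in which a segment ending at $t$ is followed by a segment from $\iota t$. It is infinite or stops with a terminal segment. The rays from $s$ are totally ordered lexicographically. A \emph{pointed curve at $s$} is a pair $\omega=(u,v)$ of rays from $s$ and $\iota s$ respectively. It is called direct, inverse or terminal according to the first segment of $u$. Define
\[
\iota(u,v)=(v,u),\qquad \tau(au,v)=(\bar av,u)\quad\text{for $a$ non-terminal}.
\]
Both are involutions, and $\tau$ exchanges direct and inverse pointed curves.

\begin{defn}
A \emph{local system} $L$ consists of vector spaces $L_\omega$, one for each pointed curve, and isomorphisms $\iota\colon L_\omega\to L_{\iota\omega}$ and, for non-terminal $\omega$, $\tau\colon L_\omega\to L_{\tau\omega}$, with $\iota^2=1$ and $\tau^2=1$. We require each $L_s=\bigoplus_{\omega\text{ at }s}L_\omega$ to be finite dimensional. The minimal complex $P(L)$ has $P(L)_s=L_s$, the involution $\iota$, and the differential that is $\tau$ on $L_\omega$ for direct $\omega$ and zero on the other $L_\omega$.
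\end{defn}

A pointed curve is a graded reduced word, with no condition on its ends, seen from a chosen crossing in a chosen direction: $u$ lies ahead and $v$ behind. The map $\iota$ turns around, and $\tau$ moves to the next crossing and turns around. Their alternating products reach each crossing with each direction exactly once. Thus the orbits of pointed curves are the graded reduced words up to shift and inversion, and the products that return to $\omega$ form the symmetry group $\Gamma$.

It follows that a local system is the direct sum of its restrictions to the orbits, and that one supported on the orbit of $\omega$ amounts to a representation $\rho$ of $\Gamma$ on $L_\omega$. The orbit of a graded arc or graded primitive closed curve $(\gamma,f)$ has finitely many elements at each site, so every finite dimensional $\rho$ occurs. We fix one $\omega$ in each such orbit and write $P(\gamma,f,\rho)$ for the resulting \emph{string} or \emph{band complex}.

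\subsection{Main result}

\begin{thm}\label{thm:main}
Let $A$ be a skew-gentle algebra with orbifold $O$.
\begin{enumerate}
\item The graded homotopy strings are in bijection with the graded arcs in $O$.
\item The graded homotopy bands are in bijection with the graded primitive closed curves in $O$.
\item Let $(\gamma,f)$ run through these graded curves, and $\rho$ through the isomorphism classes of finite dimensional indecomposable representations of the symmetry group of $(\gamma,f)$. Then $P(\gamma,f,\rho)$ runs exactly once through the isomorphism classes of indecomposable objects of $D^b(A)$.
\end{enumerate}
\end{thm}

For the proof we construct an inverse to $P$. Let $V$ be a minimal complex. For a direct segment $a$ from $(h,n)$ to $(h',n+1)$, consider the linear relation
\[
R_a=\{(z_h,(dz)_{h'})\mid z\in V^n_{\le h},\ dz\in V^{n+1}_{\le h'}\},
\]
and let $R_{\bar a}$ be its transpose. So $R_a\subseteq V_s\times V_t$ for every non-terminal $a$ from $s$ to $t$. For a subspace $U\subseteq V_t$ let $R_aU=\{x\mid(x,y)\in R_a\text{ for some }y\in U\}$. Put $a^-=R_a0$ and $a^+=R_aV_t$.

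Fix $s=(h,n)$ and write $\ell(U)=\{z_h\mid z\in U\cap V^n_{\le h}\}$. For a segment $a$ from $s$, with target $h'$ if it is not terminal, we have
\[
(a^-,a^+)=\begin{cases}
\bigl(\ell(dV_{<h'}),\ \ell(dV_{\le h'})\bigr)&\text{if $a$ is inverse,}\\
\bigl(\ell(\im d),\ \ell(\ker d)\bigr)&\text{if $a$ is terminal,}\\
\bigl(\ell(d^{-1}V_{<h'}),\ \ell(d^{-1}V_{\le h'})\bigr)&\text{if $a$ is direct,}
\end{cases}
\]
where the middle line is a definition. Since $d^2=0$ and $V$ is minimal, the segments $a_1<\dots<a_r$ from $s$ give a flag
\begin{equation}\label{eq:flag}
0=a_1^-\subseteq a_1^+=a_2^-\subseteq\dots\subseteq a_r^+=V_s.
\end{equation}

For a ray $u$ from $s$ we define subspaces $u_k^\pm\subseteq V_s$ recursively. Let $u_0^-=0$ and $u_0^+=V_s$. For $k\geq1$ let $u_k^\pm=a^\pm$ if $u$ is a single terminal segment $a$, and otherwise use the rule
\[
(aw)^\pm_k=R_a\,\iota w^\pm_{k-1}.
\]
By induction, $u_k^-\subseteq u_{k+1}^-\subseteq u_{k+1}^+\subseteq u_k^+$. As $V_s$ is finite dimensional, these sequences stabilise at subspaces $u^-\subseteq u^+$, and $(aw)^\pm=R_a\iota w^\pm$. For $\omega=(u,v)$ put
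\[
Z_\omega=u^+\cap\iota v^+,\qquad N_\omega=(u^-\cap\iota v^+)+(u^+\cap\iota v^-),\qquad\Phi(V)_\omega=Z_\omega/N_\omega .
\]

\begin{lem}\label{lem:Phi}
\begin{enumerate}
\item For any choice of complements of $N_\omega$ in $Z_\omega$, the space $V_s$ is the direct sum of the complements with $\omega$ at $s$.
\item If $\omega$ has non-terminal first segment $a$, then $R_a\cap(Z_\omega\times Z_{\tau\omega})$ projects onto the graph of an isomorphism $\tau\colon\Phi(V)_\omega\to\Phi(V)_{\tau\omega}$.
\end{enumerate}
With this $\tau$ and the induced $\iota$, the construction $\Phi$ is an additive functor from minimal complexes to local systems.
\end{lem}

\begin{proof}
(1) A finite initial part $c_1\dots c_m$ of a ray, without terminal segment, gives an inclusion preserving operator $F=R_{c_1}\iota\cdots R_{c_m}\iota$ on the subspaces of some $V_t$. If rays $u<w$ from $s$ share this part and continue with segments $a<b$, then $u^+\subseteq Fa^+\subseteq Fb^-\subseteq w^-$ by \eqref{eq:flag}. Also by \eqref{eq:flag}, a vector in $FV_t\setminus F0$ lies in $Fa^+\setminus Fa^-$ for some segment $a$ from $t$. Choosing one segment after another, we see that each nonzero vector of $V_s$ lies in $u^+\setminus u^-$ for some ray $u$.

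So the pairs $u^-\subsetneq u^+$ are the steps of a finite flag of $V_s$. The same is true of the pairs $\iota v^-\subsetneq\iota v^+$, for rays $v$ from $\iota s$. Refine the first flag by the second. By the modular law, the subquotients of the refinement are
\[
\frac{u^-+(u^+\cap\iota v^+)}{u^-+(u^+\cap\iota v^-)}\cong Z_{(u,v)}/N_{(u,v)},
\]
which proves (1).

(2) Write $\omega=(au,v)$, so that $\tau\omega=(\bar av,u)$. For signs $p,q$ put $Y^{pq}=R_a\cap(\iota v^q\times\iota u^p)$. The two projections map $Y^{pq}$ onto $(au)^p\cap\iota v^q$ and onto $(\bar av)^q\cap\iota u^p$. In particular $Y^{++}=R_a\cap(Z_\omega\times Z_{\tau\omega})$. Their kernels on $Y^{++}$ lie in $Y^{+-}$ and $Y^{-+}$ respectively. Hence they identify $Y^{++}/(Y^{+-}+Y^{-+})$ with both $\Phi(V)_\omega$ and $\Phi(V)_{\tau\omega}$. The description is symmetric, so $\tau^2=1$.

Finally, the diagonal part of a chain map commutes with $\iota$ and preserves all $R_a$ and $a^\pm$. It therefore preserves all $u^\pm$ and induces a morphism of local systems.
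\end{proof}

\begin{lem}\label{lem:eval}
For every local system $L$ we have $\Phi(P(L))\cong L$.
\end{lem}

\begin{proof}
For a segment $a$ from $s$, let $L_a$ and $L_{<a}$ be the sums of the $L_\omega$ at $s$ whose first segment is equal to $a$ and less than $a$, respectively. The differential maps the direct $L_\omega$ isomorphically to distinct summands and kills the others. So $R_a$ and $a^\pm$ can be computed from elements $z$ lying in a single $L_\omega$. This gives
\[
a^-=L_{<a},\qquad a^+=L_{<a}\oplus L_a,\qquad R_a=\{(x,\tau x)\mid x\in L_a\}+(L_{<a}\times L_{<\bar a}).
\]
Thus $R_aU=L_{<a}\oplus\tau(U\cap L_{\bar a})$ whenever $U$ is a sum of spaces $L_\omega$. By induction on $k$, the space $u_k^-$ is the sum of the $L_{(u',v')}$ for which the first $k$ segments of $u'$ are lexicographically less than those of $u$, and $u_k^+$ is obtained by also allowing equality. Therefore
\[
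u^-=\bigoplus_{u'<u}L_{(u',v')},\qquad u^+=\bigoplus_{u'\le u}L_{(u',v')},
\]
and $Z_\omega=L_\omega\oplus N_\omega$. The isomorphisms $L_\omega\to\Phi(P(L))_\omega$ commute with $\iota$, and with $\tau$ by the formula for $R_a$.
\end{proof}

\begin{lem}\label{lem:lift}
For every minimal complex $V$ we have $P(\Phi(V))\cong V$.
\end{lem}

\begin{proof}
Put $L=\Phi(V)$ and consider linear maps $g\colon\bigoplus_\omega L_\omega\to V$ with $gL_\omega\subseteq Z_\omega$ for all $\omega$. Call $g$ a \emph{section} if it induces the identity of each $L_\omega$, and \emph{small} if $gL_\omega\subseteq N_\omega$ for all $\omega$. Call $g$ \emph{admissible} if
\[
(gx,g\tau x)\in R_a
\]
whenever $x\in L_\omega$ and $\omega$ has non-terminal first segment $a$. This is a linear condition, and it is the same for $\omega$ and for $\tau\omega\ne\omega$. Lifting a basis of each direct $L_\omega$ by Lemma~\ref{lem:Phi}(2), we obtain an admissible section $j$. We shall correct $j$ so that it commutes with $\iota$. Write $\Delta g=g-\iota g\iota$, and note that $\Delta(\iota g\iota)=-\Delta g$.

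\smallskip
\emph{Claim. If $g$ is small and vanishes on all but finitely many $L_\omega$, then $\Delta g=\Delta g'$ for some small admissible $g'$.}

By linearity we may assume that $g$ is supported on one $L_\omega$, with $\omega=(u,v)$, and takes values in $u^-\cap\iota v^+$ or in $u^+\cap\iota v^-$. Replacing $g$ by $-\iota g\iota$ turns the second case into the first. So we may assume that the values lie in $u_k^-\cap\iota v^+$ for some $k$. We use induction on $k$, for all $\omega$ at once.

If $k=0$ then $g=0$, and if $\omega$ is terminal then $g$ is admissible. Otherwise $u=aw$ and $u_k^-=R_a\iota w_{k-1}^-$. Choosing values on a basis, we find a map $g_1$ supported on $L_{\tau\omega}$, with values in $\iota w^-_{k-1}$, such that $(gx,g_1\tau x)\in R_a$ for all $x\in L_\omega$. As $gx\in\iota v^+$, the values of $g_1$ also lie in $(\bar av)^+$. Thus $g+g_1$ is small and admissible, and
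\[
\Delta g=\Delta(g+g_1)+\Delta(\iota g_1\iota).
\]
The map $\iota g_1\iota$ is supported on $L_{(w,\bar av)}$ and takes values in $w^-_{k-1}\cap\iota(\bar av)^+$. The induction hypothesis applies to it, and the claim follows.

\smallskip
The map $e=\frac12\Delta j$ is small, because $j$ and $\iota j\iota$ are both sections, and $\Delta e=\Delta j$. If $V$ is bounded, the claim gives a small admissible $g$ with $\Delta g=\Delta j$. Such a $g$ exists in general. Indeed, the requirements on $g$ are linear equations in the matrix entries of the maps $L_\omega\to N_\omega$, each involving finitely many unknowns. Every finite subsystem is solvable, by the claim applied to the restriction of $e$ to a large enough finite $\iota$-stable set of pointed curves. So no linear combination of the equations reads $0=1$, and the system is solvable. Replacing $j$ by $j-g$, we have an admissible section that commutes with $\iota$.

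It remains to extend $j$ to a chain map $\varphi\colon P(L)\to V$. Let $x$ run through a basis of $L_\omega$, for each direct or terminal $\omega$, say at $(h,n)$. If $\omega$ is direct with target $h'$, choose $z\in V^n_{\le h}$ with $dz\in V_{\le h'}$ and $(z_h,(dz)_{h'})=(jx,j\tau x)$, and put $\varphi x=z$ and $\varphi\tau x=dz$. If $\omega$ is terminal, then $jx\in\ell(\ker d)$, so we may choose a cycle $z\in V^n_{\le h}$ with $z_h=jx$ and put $\varphi x=z$. Then $\varphi$ commutes with $d$ and has diagonal part $j$, so it is a chain map in $\cP$. By Lemma~\ref{lem:Phi}(1) the map $j$ is bijective, and so $\varphi$ is an isomorphism.
\end{proof}

\begin{lem}\label{lem:bounded}
Let $L\ne0$ be a local system supported on the orbit of one graded reduced word. Then $P(L)$ is bounded above with bounded cohomology if and only if the graded word is periodic or all its infinite ends are spirals.
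\end{lem}

\begin{proof}
Put $V=P(L)$. If the graded word is finite or periodic, the orbit is finite and $V$ is bounded. Otherwise $|\Gamma|\le2$, so the grading $f$ takes each value finitely often, the spaces $L_s$ being finite dimensional. Then $V$ is bounded above exactly when $f\to-\infty$ along each infinite end. This holds for spirals, so we may assume it.

The cohomology of $V$ as a complex of $A$-modules is the sum of the cohomologies of the complexes $\Hom(T_i,V)$. Evaluation at $b_h$ and $\iota b_h$ identifies these with
\[
C_h=\{(x,y)\in V_{\le h}\times V_{\le\iota h}\mid y_{\iota h}=\iota x_h\},\qquad d(x,y)=(dx,dy).
\]
Let $\omega$ be inverse and $0\ne x\in L_\omega$. If the first segment of $\omega$ skips a side $h$, then $(x,0)$ is a cycle of $C_h$. It is not a boundary, since $L_{\tau\omega}$ lies at a side greater than $h$. If $\omega$ lies at the side $h$ and $\iota\omega$ is also inverse, which means that $f$ has a local maximum, then $(x,\iota x)$ is a cycle of $C_h$. It is not a boundary, by minimality. So if the cohomology is bounded, then far along an infinite end no side is skipped and $f$ has no local maximum. As $f\to-\infty$, it is eventually decreasing, and the end is a spiral.

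Conversely, suppose that the infinite ends are spirals. In all sufficiently low degrees, one of $\omega,\iota\omega$ is direct and the other is inverse with target the successor of its side. A cycle $(x,y)$ of $C_h$ in such a degree has only inverse components, so $y_{\iota h}=\iota x_h$ forces $x_h=0=y_{\iota h}$. Then $x\in V_{<h}$, hence $\tau x\in V_{\le h}$, and $(x,0)$ is the boundary of $(\tau x,\iota((\tau x)_h))\in C_h$. In the same way $(0,y)$ is a boundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (1) and (2) are Proposition~\ref{prop:dict}. By Lemmas~\ref{lem:eval} and~\ref{lem:lift}, the additive functors $P$ and $\Phi$ induce inverse bijections between the isomorphism classes of local systems and of minimal complexes. They therefore match the indecomposables. An indecomposable local system is supported on one orbit and is given by an indecomposable representation of its symmetry group. By Lemmas~\ref{lem:bounded} and~\ref{lem:words}, its complex is the minimal resolution of an object of $D^b(A)$ exactly when the orbit is that of a graded arc or a graded primitive closed curve.
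\end{proof}

\begin{rem}
The four symmetry groups account for the four types of object in \cite{BMM03,LSV}. An asymmetric string has $\Gamma=1$ and gives one object. A symmetric string, or the trivial string at a special vertex, has $\Gamma=\ZZ/2$ and gives two. In both cases the regular representation yields a complex with one summand $Ae_i$ in degree $f_k$ for each crossing, whose differential is given by the homotopy letters with loops $\delta$ inserted.

An asymmetric band has $\Gamma=\langle t\rangle\cong\ZZ$ and gives one object for each Jordan block $K[t]/(t-\lambda)^n$ with $\lambda\neq0$. For a symmetric band, $\langle t\rangle$ has index two in $\Gamma$, so every indecomposable representation is a summand of one induced from such a block. For $\lambda\ne\pm1$ the induced representation is indecomposable, and $\lambda$ and $\lambda^{-1}$ give the same one. For $\lambda=\pm1$ it splits into two copies of the block, on which a reflection acts as $\pm(t\mapsto t^{-1})$. Only this list uses that $K$ is algebraically closed.
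\end{rem}

\section{Example}

We illustrate the construction on the algebra of \cite[Section 8]{LSV}. It has arrows
\[
\alpha_1\colon3\to1,\qquad\alpha_2\colon1\to2,\qquad\alpha_3\colon2\to4,\qquad\alpha_4\colon3\to2,
\]
with $I=\{\alpha_1\alpha_2,\alpha_4\alpha_3\}$ and $Sp=\{4\}$. The threads are $\alpha_2\alpha_3$, $\alpha_1$ and $\alpha_4$, and we name their sides $1>2>4$, $3'>1'$ and $3>2'$. The involution fixes $4$ and exchanges $i$ with $i'$.

The word $(1,4,2',3')$ with grading $(1,2,1,0)$ is an arc with homotopy string $(\alpha_2\alpha_3)(\overline{\alpha_3})(\overline{\alpha_4})$ and $\Gamma=1$. Read cyclically, it is a closed curve with the further letter $\alpha_1$ and $\Gamma=\ZZ$. Consider the complex in degrees $0,1,2$
\[
Ae_3\xrightarrow{\ (\lambda\alpha_1\ \ \alpha_4)\ }Ae_1\oplus Ae_2\xrightarrow{\ \binom{\alpha_2\alpha_3}{\alpha_3\delta_4}\ }Ae_4 ,
\]
where the maps are right multiplications. For $\lambda=0$ it is the complex of the arc. For $\lambda\ne0$ we obtain the complexes of the closed curve with its one-dimensional representations.

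The word $(1,4,1')$ with grading $(0,1,0)$ is symmetric about its middle crossing. The two characters of $\Gamma=\ZZ/2$ give the complexes $Ae_1\to A\varepsilon_4$ and $Ae_1\to A(e_4-\varepsilon_4)$ induced by $\alpha_2\alpha_3$.

\end{document}
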